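\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3.0cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ad}{\operatorname{ad}}

\title[Singular foliations and Lie algebroids]{Singular foliations and Lie algebroids: the local problem on the line and in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular foliation, Lie algebroid, degeneration, Hilbert--Burch matrix, flat function}

\begin{document}

\begin{abstract}
We determine the dimensions in which every smooth singular foliation is locally the image of the anchor of a Lie algebroid. This always holds on the line. It fails in the plane, for a foliation with only two leaves, and hence in every dimension at least two.
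\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the local structure of smooth singular foliations. Following \cite{He,AS}, a \emph{singular foliation} on a manifold is a locally finitely generated sheaf $\F$ of $C^\infty$-modules of vector fields that is closed under the Lie bracket.

Two constructions produce such sheaves. The first starts from a Lie algebroid, that is, a vector bundle $A$ of finite rank with a Lie bracket on its sections and an anchor $\rho$ to the tangent bundle. The image of $\rho$ on sections is a singular foliation, said to be \emph{induced} by $A$. Lie algebra actions and Poisson structures are of this kind. The second starts from a finitely generated ideal $I$ of functions and takes all vector fields with coefficients in $I$. Involutivity is then automatic, but no Lie algebroid is in sight. This leads to the following problem.

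\vskip0.2cm
\noindent{\bf Question.} (Androulidakis--Zambon \cite{AZ}; see also \cite{LLS,LLR}) \emph{Is every singular foliation induced by a Lie algebroid in a neighbourhood of each point?}
\vskip0.2cm

The answer is positive when $\F$ is locally free, the case studied by Debord \cite{De}. The global question has a negative answer, because the number of local generators can be unbounded \cite{AZ}. Locally one can always lift the bracket to a free module of generators, and the difficulty is the Jacobi identity. It can be achieved up to homotopy, as shown by Laurent-Gengoux, Lavau and Strobl \cite{LLS} and by Laurent-Gengoux and Louis \cite{LL}. Moreover \cite{LLS} gives a cohomological obstruction to the existence of a Lie algebroid of \emph{minimal} rank. That obstruction does not exclude algebroids of larger rank. The neighbouring question, whether every integrable distribution comes from a sheaf $\F$ as above, is answered negatively in \cite{Di}.

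To exclude all ranks at once we count parameters. A transitive Lie algebroid of rank $N$ is determined locally by a Lie algebra, hence by fewer than $N^3$ constants. We show that a similar bound holds for the graded limits of such algebroids that remain transitive on $\C^2\setminus\{0\}$. On the other hand, transitive foliations with seven generators can degenerate to foliations with arbitrarily many moduli. Flat functions allow all these degenerations to take place near a single point of the plane.

\begin{main}\label{main}
\leavevmode
\begin{enumerate}
\item On a manifold of dimension one, a singular foliation with $r$ generators near a point is induced near that point by a Lie algebroid of rank $r$.
\item There is a singular foliation on $\R^2$, generated by seven vector fields, whose leaves are the origin and its complement, and which is not induced by a Lie algebroid on any neighbourhood of the origin.
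\item Every manifold of dimension at least two carries a singular foliation that is not locally induced by a Lie algebroid.
\item For every $k\geq3$ there is a singular foliation on $\R^3$, generated by seven polynomial vector fields of degree at most $k$, such that the rank $N$ of any Lie algebroid inducing it near the origin satisfies $N^3\geq 2k-2$.
\end{enumerate}
\end{main}

Points 1 and 3 answer the question in every dimension. Points 2 to 4 are proved in Sections \ref{s:sym} to \ref{s:plane}. They rest on a comparison of orbit dimensions, a classical tool for degenerations of Lie algebras \cite{NR}; the corresponding deformation theory for algebroids is in \cite{CM}. In Proposition \ref{p:sym} we patch local solutions on a punctured space and extend them by Hartogs' theorem, as is done for integrable $1$-forms in \cite[\S4]{CLR}. Inserting a degenerating family of polynomial models into one smooth function is a device used for sums of squares in \cite{BBCP}.

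Point 1 is proved in Sections \ref{s:line} and \ref{s:flat}. It follows from a smooth analogue of the Hilbert--Burch theorem \cite[\S20.4]{Ei}: a smooth map $\R\to\R^r$ with compact support is the vector of maximal minors of a smooth $r\times(r-1)$ matrix. The decomposition into intervals used there is of the kind introduced for sums of squares by Fefferman--Phong \cite{FP} and Bony \cite{Bo}.

\section{Notation, definitions and background}\label{s:not}

Let $\Bbbk$ be a commutative $\C$-algebra and let $R$ be $\Bbbk[x,y]$ or $\Bbbk[[x,y]]$. Put $T_R=R\partial_x\oplus R\partial_y$, and let $E=x\partial_x+y\partial_y$ be the \emph{radial} field. A \emph{Lie algebroid of rank $N$ over $R$} is a free module $A=\bigoplus_{i=1}^N Re_i$ with a $\Bbbk$-bilinear Lie bracket and an $R$-linear morphism of Lie algebras $\rho:A\to T_R$ such that
$$[a,hb]=h[a,b]+\rho(a)(h)\,b,\qquad a,b\in A,\ h\in R.$$
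The structure is determined by the $\rho(e_i)$ and the $[e_i,e_j]$. The axioms amount to finitely many polynomial identities between their coefficients and the first derivatives of these coefficients. Hence a ring homomorphism commuting with $\partial_x,\partial_y$ transforms a Lie algebroid into a Lie algebroid, and generators of the image of the anchor into generators. The same holds for a germ of smooth Lie algebroid whose anchor only involves $\partial_x$ and $\partial_y$.

We write $S=\C[x,y]=\bigoplus S_n$ and $T=T_S=\bigoplus T_n$, where $T_n$ consists of the fields with coefficients in $S_{n+1}$. Given $w=(w_1,\dots,w_N)\in\Z^N$, we grade $A=\bigoplus Se_i$ by $\deg e_i=w_i$. A Lie algebroid structure on $A$ is \emph{graded} if
$$\rho(e_i)\in T_{w_i},\qquad [e_i,e_j]\in A_{w_i+w_j}.$$
The graded structures are the points of an affine variety $\mathcal V_w$. Its points with values in $\Bbbk$ are the graded structures over $\Bbbk[x,y]$.

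The algebraic group $G_w$ of $S$-linear automorphisms of $A$ of degree $0$ acts on $\mathcal V_w$ without changing the image of the anchor. The Lie algebra of the stabilizer of a structure is the space $\mathfrak d$ of $S$-linear endomorphisms $\phi$ of degree $0$ such that
\begin{equation}\label{e:der}
\rho\circ\phi=0,\qquad \phi[a,b]=[\phi a,b]+[a,\phi b].
\end{equation}
We set $n_0=\dim_\C A_0$. This number depends only on $w$, but it is not bounded in terms of $N$.

In dimension one we shall use the following classical result.

\begin{theorem}[Malgrange \cite{Ma}]\label{t:mal}
Let $F(\tau,\sigma)$ be a germ of smooth real function at $0\in\R^2$ such that $F(\cdot,0)$ vanishes to finite order $e$ at $0$. Then $F=up$, where $u$ is a smooth unit and $p$ is a monic polynomial of degree $e$ in $\tau$ with coefficients smooth in $\sigma$. Every smooth germ can be written $vp+g$, where $v$ is smooth and $g$ is a polynomial of degree less than $e$ in $\tau$ with coefficients smooth in $\sigma$.
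\end{theorem}

\section{A useful lemma and the symmetries of a graded algebroid}\label{s:sym}

Consider a holomorphic Lie algebroid of rank $N$ on an open set $U\subset\C^2$, with anchor surjective at every point. Let $\kk$ be the sheaf of sections of $\ker\rho$, and let $\mathcal D$ be the sheaf of $\mathcal O$-linear endomorphisms satisfying \eqref{e:der}. For a section $s$ of $\kk$, the operator $\ad s=[s,\cdot]$ is a section of $\mathcal D$. The next lemma is a form of the local triviality of transitive algebroids \cite[Ch.~8]{DZ}.

\begin{lemma}\label{l:loc}
The kernel and the cokernel of $\ad:\kk\to\mathcal D$ are locally constant sheaves, of ranks at most $N-2$ and $(N-2)^2$ respectively.
\end{lemma}

\begin{proof}
On a small polydisc choose sections $a_1,a_2$ with anchors $\partial_x,\partial_y$. The equation $[a_1,s]=[a_1,a_2]$, with $s\in\kk$, is a linear differential equation in $x$ and has a solution. Replacing $a_2$ by $a_2-s$, we may assume $[a_1,a_2]=0$. The operators $\nabla_\mu=[a_\mu,\cdot]$ then define a flat connection on $\kk$. Its flat sections form a Lie algebra $\hh$ of dimension $N-2$, and $\kk=\mathcal O\otimes\hh$. The kernel of $\ad$ is the constant sheaf defined by the centre of $\hh$.

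Let $\phi$ be a germ of section of $\mathcal D$. Then $\phi a_\mu\in\kk$, and applying $\phi$ to $[a_1,a_2]=0$ gives $\nabla_1\phi a_2=\nabla_2\phi a_1$. By the Poincar\'e lemma there is $s\in\kk$ with $\phi a_\mu=-\nabla_\mu s=[s,a_\mu]$ for $\mu=1,2$. So $\phi-\ad s$ kills $a_1$ and $a_2$, and is therefore given by a derivation of $\hh$.

Conversely, every derivation of $\hh$ defines a section of $\mathcal D$ killing $a_1,a_2$. Finally, $\ad s$ kills $a_1,a_2$ exactly when $s\in\hh$. The cokernel is thus the constant sheaf $\operatorname{Der}\hh/\ad\hh$.
\end{proof}

\begin{proposition}\label{p:sym}
Consider a structure in $\mathcal V_w$ whose anchor is surjective at every point of $U=\C^2\setminus\{0\}$. Then
$$n_0-N-2\ \leq\ \dim\mathfrak d\ \leq\ n_0+(N-2)^2 .$$
\end{proposition}

\begin{proof}
Let $K_0$ be the kernel of $\rho:A_0\to T_0$. Since $\dim T_0=4$, we have $n_0-4\leq\dim K_0\leq n_0$. The map $\ad$ sends $K_0$ to $\mathfrak d$. By Lemma \ref{l:loc} and the connectedness of $U$, its kernel has dimension at most $N-2$. This gives the lower bound.

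Let $\mathfrak d'\subset\mathfrak d$ consist of the $\phi$ whose image in $H^0(U,\operatorname{coker}\ad)$ vanishes. By Lemma \ref{l:loc} its codimension is at most $(N-2)^2$. An element $\phi\in\mathfrak d'$ is locally of the form $\ad s$ on $U$, and two local solutions differ by a section of the locally constant sheaf $\ker\ad$. As $U$ is simply connected, $H^1(U,\ker\ad)=0$. Hence there is a solution $s$ on all of $U$, and by Hartogs' theorem it extends to $\C^2$.

Let $s_0\in A_0$ be the component of degree $0$ of the Taylor series of $s$. Comparing homogeneous components in $\rho(s)=0$ and $\phi e_i=[s,e_i]$, we get $s_0\in K_0$ and $\phi=\ad s_0$. Thus $\dim\mathfrak d'\leq n_0$, which gives the upper bound.
\end{proof}

\section{Limits of transitive algebroids}

The structures with $\rho(A)=T$ form a $G_w$-invariant Zariski open subset $\mathcal V_w^{\rm tr}$ of $\mathcal V_w$, defined by the surjectivity of $\rho:A_{-1}\to T_{-1}$. We denote its closure by $\mathcal Z_w$.

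\begin{lemma}\label{l:tr}
If $\mathcal Z_w$ is not empty, then $\dim\mathcal Z_w\leq\dim G_w-n_0+(N-2)^3+N+2$.
\end{lemma}

\begin{proof}
We use a consequence of Taylor's formula. If two operators on a complex vector space $W$ satisfy $\nabla x-x\nabla=1$ and $\nabla$ is locally nilpotent, then $W=\C[x]\otimes\ker\nabla$. In particular $\nabla$ is onto.

Take a structure in $\mathcal V_w^{\rm tr}$ and $a_1,a_2\in A_{-1}$ with anchors $\partial_x,\partial_y$. The operators $[a_\mu,\cdot]$ on $\ker\rho$ lower the degree, so they are locally nilpotent. As in Lemma \ref{l:loc}, we can therefore modify $a_2$ within $A_{-1}$ so that $[a_1,a_2]=0$. Applying the above fact twice gives $\ker\rho=S\otimes\hh$, where $\hh$ is a graded Lie algebra of dimension $N-2$ commuting with $a_1$ and $a_2$.

The elements $a_1,a_2$ and a homogeneous basis of $\hh$ form a homogeneous basis of $A$. Its degrees are the $w_i$ up to order, and we may assume $w_1=w_2=-1$. So the orbit of our structure meets the set $\Sigma\subset\mathcal V_w^{\rm tr}$ defined by
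$$\rho(e_1)=\partial_x,\quad \rho(e_2)=\partial_y,\quad \rho(e_i)=0\ \ (i\geq3),\quad [e_1,e_j]=[e_2,e_j]=0,\quad [e_i,e_j]\in\textstyle\sum_{l\geq3}\C e_l .$$
We have $\dim\Sigma\leq(N-2)^3$. By Proposition \ref{p:sym}, every orbit in $\mathcal V_w^{\rm tr}$ has dimension at most $\dim G_w-n_0+N+2$.
\end{proof}

For $k\geq3$, let $\mathcal B_k$ be the variety of planes $\Pi\subset S_k$ spanned by two coprime forms $f_1,f_2$. It is a dense open subset of a Grassmannian and has dimension $2k-2$. We put
$$\F_\Pi=SE+(f_1,f_2)T\subset T .$$
These vector fields span the tangent space at every point of $\C^2\setminus\{0\}$.

The module $\F_\Pi$ determines $\Pi$. Indeed, the map $u\partial_x+v\partial_y\mapsto xv-yu$ sends $\F_\Pi\cap T_{k-1}$ onto $S_1\Pi$. Moreover $\Pi=\{h\in S_k:S_1h\subset S_1\Pi\}$, because the socle of $S/(f_1,f_2)$ lies in degree $2k-2>k$.

\begin{proposition}\label{p:mod}
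Let $w\in\Z^N$. The set $\mathcal B_{k,w}$ of those $\Pi\in\mathcal B_k$ for which $\F_\Pi$ is the image of the anchor of a structure in $\mathcal Z_w$ is constructible, of dimension at most $N^3$.
\end{proposition}

\begin{proof}
We may assume that $\mathcal B_{k,w}$ is not empty, so $N\geq2$. Let $\mathcal I\subset\mathcal Z_w\times\mathcal B_k$ be the set of pairs such that $\rho(A)=\F_\Pi$. Both modules are generated in bounded degrees, so this equality is a finite set of rank conditions and $\mathcal I$ is constructible.

The projection $\mathcal I\to\mathcal Z_w$ is injective, so $\dim\mathcal I\leq\dim\mathcal Z_w$. Each fibre of $\mathcal I\to\mathcal B_{k,w}$ contains an orbit of $G_w$. By Proposition \ref{p:sym} this orbit has dimension at least $\dim G_w-n_0-(N-2)^2$. In the comparison with Lemma \ref{l:tr} the terms $\dim G_w-n_0$ cancel, and
\[\dim\mathcal B_{k,w}\leq (N-2)^3+(N-2)^2+N+2\leq N^3. \qedhere\]
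\end{proof}

A countable union of proper subvarieties of $\mathcal B_k$ cannot contain all its real points. We can therefore fix, for each $k\geq3$, real forms $f_{k,1},f_{k,2}$ whose span $\Pi_k\in\mathcal B_k$ satisfies
\begin{equation}\label{e:gen}
\Pi_k\notin\mathcal B_{k,w}\quad\text{for all } N \text{ with } N^3<2k-2 \text{ and all } w\in\Z^N .
\end{equation}

\section{The radial field and algebroids over a valuation ring}

In this section $O\supset\C$ is a valuation ring of an algebraically closed field $K$. We write $\kappa$ for its residue field and put $\hat R=O[[x,y]]$ and $\mathfrak n=(x,y)$. The ring $O$ need not be Noetherian. The following argument of Poincar\'e--Dulac type brings us back to finitely many coefficients.

\begin{lemma}\label{l:grad}
Let $\hat A$ be a Lie algebroid of rank $N$ over $\hat R$ such that $E\in\rho(\hat A)$. There is a graded Lie algebroid of rank at most $N$ over $O[x,y]$ whose anchor image generates $\rho(\hat A)$ over $\hat R$.
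\end{lemma}

\begin{proof}
Choose $e$ with $\rho(e)=E$ and put $D=[e,\cdot]$. This operator is $O$-linear and is a derivation of the bracket. It satisfies $D(ha)=E(h)a+hDa$ and $\rho(Da)=[E,\rho(a)]$. In particular it acts on the finite free $O$-modules $A^{(m)}=\hat A/\mathfrak n^m\hat A$.

The roots of its characteristic polynomial on $A^{(m)}$ lie in $O$. Grouping them according to their residues $\lambda\in\kappa$ gives pairwise comaximal factors. We obtain a decomposition $A^{(m)}=\bigoplus_\lambda A^{(m)}_\lambda$ into free modules, compatible with the projections $A^{(m+1)}\to A^{(m)}$.

On $\mathfrak n^m\hat A/\mathfrak n^{m+1}\hat A$ the eigenvalues of $D$ are those on $A^{(1)}$ shifted by $m$. Since $\kappa$ has characteristic zero, the surjective system $(A^{(m)}_\lambda)_m$ is stationary for each $\lambda$. Its limit $\hat A_\lambda\subset\hat A$ is a finite free $O$-module. It consists of the elements killed by some monic polynomial in $D$ all of whose roots lie in $O$ and have residue $\lambda$.

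Lift bases of the $A^{(1)}_\lambda$ to get a basis $e_1,\dots,e_N$ of $\hat A$ with $e_i\in\hat A_{\lambda_i}$. Then $x^\alpha y^\beta e_i\in\hat A_{\lambda_i+\alpha+\beta}$. These elements give adapted bases of all the $A^{(m)}$. Hence $\hat A_\lambda$ is spanned over $O$ by those with $\lambda_i+\alpha+\beta=\lambda$.

The bracket $\hat A_\lambda\otimes_O\hat A_\mu\to\hat A$ intertwines $D\otimes1+1\otimes D$ with $D$, so its image lies in $\hat A_{\lambda+\mu}$. The operator $[E,\cdot]$ is multiplication by $n$ on homogeneous fields of degree $n$. So $\rho(e_i)$ is homogeneous of degree $\lambda_i$ if $\lambda_i\in\Z$, and is zero otherwise. The $e_i$ with $\lambda_i\in\Z$ therefore span the required algebroid over $O[x,y]$.
\end{proof}

\begin{proposition}\label{p:val}
Let $\eta$ be a non-zero element of the maximal ideal of $O$. If
$$\hat\F=\hat RE+(\eta,f_{k,1},f_{k,2})\,T_{\hat R}$$
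is the image of the anchor of a Lie algebroid of rank $N$ over $\hat R$, then $N^3\geq2k-2$.
\end{proposition}

\begin{proof}
Lemma \ref{l:grad} gives a point $B\in\mathcal V_w(O)$, with $w\in\Z^{N'}$ and $N'\leq N$. Comparing homogeneous components shows that the image of its anchor is generated over $O[x,y]$ by $E$ and $(\eta,f_{k,1},f_{k,2})T$.

As $\eta$ is invertible in $K$, we have $B\in\mathcal V^{\rm tr}_w(K)$. So $B$ satisfies the equations of $\mathcal Z_w$, and the same is true of its reduction $B_\kappa$. The image of the anchor of $B_\kappa$ is $\F_{\Pi_k}\otimes_\C\kappa$.

Thus the fibre over $\Pi_k$ of the constructible set $\mathcal I$ in the proof of Proposition \ref{p:mod} has a point with values in $\kappa$. By the Nullstellensatz it has a complex point. Hence $\Pi_k\in\mathcal B_{k,w}$, and \eqref{e:gen} gives $N^3\geq N'^3\geq2k-2$.
\end{proof}

\section{The case of dimension at least two}\label{s:plane}

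For $j\geq1$, put $p_j=(2^{-j},0)$ and let $C_j$ be the annulus $\{7/8\leq2^j|(x,y)|\leq9/8\}$. These annuli are disjoint. Choose a smooth function $\chi_j$ with support in the interior of $C_j$ and equal to $1$ near $p_j$. Write $(x_j,y_j)=(x,y)-p_j$ and $E_j=x_j\partial_x+y_j\partial_y$.

Let $(k_j)$ be a sequence of integers at least $3$ that takes each such value infinitely often. Choose $\varepsilon_j\in(0,1/2)$ so small that the series
$$\xi=\sum_j\varepsilon_j\chi_jE_j,\qquad g_i=\sum_j\varepsilon_j\chi_j\,f_{k_j,i}(x_j,y_j)\ \ (i=1,2),\qquad h=\sum_j\varepsilon_j\big(E_j(\chi_j)+k_j\chi_j\big)$$
converge in $C^\infty$. Euler's identity gives $\xi(g_i)=hg_i$.

Next take a locally finite smooth partition of unity $(\psi_j)_{j\geq1}$ on $\R^2\setminus\{0\}$, with $\psi_j=1$ on $C_j$ and each $\psi_j$ vanishing near $0$. Put $g_0=\sum\eta_j\psi_j$, where the numbers
$$0<\eta_j\leq\varepsilon_j^{\,j}$$
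are so small that the series converges in $C^\infty(\R^2)$. The function $g_0$ vanishes only at the origin. It equals $\eta_j$ on $C_j$, so $\xi(g_0)=0$.

Let $\F$ be the module generated by the seven vector fields
$$\xi,\qquad g_i\partial_x,\quad g_i\partial_y\qquad(i=0,1,2).$$
Since $\xi$ preserves the ideal $(g_0,g_1,g_2)$, this module is involutive. It vanishes at the origin and contains all vector fields away from it.

\begin{proof}[Proof of Theorem \ref{main}, point 2]
Suppose that a Lie algebroid of rank $N$ induces $\F$ near $0$. Fix $k\geq3$ with $2k-2>N^3$, and a non-principal ultrafilter $\mathcal U$ on the indices that contains $\{j:k_j=k\}$. The ultrapower $K$ of $\C$ along $\mathcal U$ is algebraically closed.

Let $O\subset K$ consist of the classes of the sequences $(a_j)$ such that, for some integer $n$, one has $|a_j|\leq\varepsilon_j^{-n}$ for $\mathcal U$-almost all $j$. This is Robinson's ring of asymptotic numbers \cite{LR}. It contains the bounded sequences, so it is a valuation ring containing $\C$. The class $\varepsilon$ of $(\varepsilon_j)$ is a unit of $O$. The class $\eta$ of $(\eta_j)$ is neither zero nor a unit.

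If $u$ is smooth near $0$, each of its derivatives is bounded along the sequence $(p_j)$. The Taylor series of $u$ at the points $p_j$ thus define an element $\hat u\in O[[x,y]]$. The map $u\mapsto\hat u$ is a ring homomorphism commuting with $\partial_x,\partial_y$, and
$$\hat\xi=\varepsilon E,\qquad \hat g_0=\eta,\qquad \hat g_i=\varepsilon f_{k,i}\quad(i=1,2).$$
It transforms our algebroid into a Lie algebroid of rank $N$ over $O[[x,y]]$ with anchor image $\hat\F$. This contradicts Proposition \ref{p:val}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, points 3 and 4]
In a chart $\R^2\times\R^{n-2}$, multiply the seven generators of $\F$ by a compactly supported function equal to $1$ near the origin. The resulting fields generate an involutive module, which we extend by zero. A Lie algebroid inducing it near the origin has its anchor tangent to the planes $\R^2\times\{\mathrm{pt}\}$. It therefore restricts to an algebroid inducing $\F$ on $\R^2\times\{0\}$ near the origin, which is impossible. This proves point 3.

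For point 4, take on $\R^3$ the fields $E$ and $g\partial_x,g\partial_y$ with $g\in\{z,f_{k,1},f_{k,2}\}$. They generate an involutive module. Let $O$ be the valuation ring of the field of Puiseux series in $z$. Taylor expansion at $0$ takes values in $O[[x,y]]$, and Proposition \ref{p:val} applies with $\eta=z$.
\end{proof}

\section{The case of dimension one: matrices with prescribed minors}\label{s:line}

A foliation with one generator is induced by a Lie algebroid of rank one, so we assume $r\geq2$. For an $r\times(r-1)$ matrix $M$ with columns $M_1,\dots,M_{r-1}$, we define the vector $\Lambda M$ of its signed maximal minors by
$$\langle\Lambda M,a\rangle=\det(a,M_1,\dots,M_{r-1}).$$
If $B$ is a square matrix with cofactor matrix $\operatorname{cof}B$, then $\Lambda(BM)=(\operatorname{cof}B)\Lambda M$. In particular, for $U$ invertible, $U\Lambda M$ is the vector of minors of the matrix obtained from $(U^{-1})^{\mathsf T}M$ by multiplying one column by $\det U$.

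\begin{proposition}\label{p:alg}
Let $M(t)$ be smooth and let $f=\Lambda M$. The formulas $\rho(a)=\langle f,a\rangle\partial_t$ and
$$[a,b]=\langle f,a\rangle b'-\langle f,b\rangle a'-\sum_{j=1}^{r-1}\det(a,M_1,\dots,M_{j-1},b,M_{j+1},\dots,M_{r-1})\,M_j'$$
define a Lie algebroid on the trivial bundle of rank $r$. It induces $(f_1,\dots,f_r)\partial_t$.
\end{proposition}

\begin{proof}
The bracket is skew and satisfies the Leibniz rule. By inspection $\rho(M_i)=0$ and $[a,M_i]=0$ for all $a$. Where $f\neq0$, the $M_i$ and a section with anchor $\partial_t$ form a frame in which all brackets vanish, so the axioms hold there. The axioms are polynomial identities in the jets of $M$ and of the sections, and the jets with $\Lambda M\neq0$ are dense. So they hold everywhere.
\end{proof}

After multiplying the generators by a cut-off function, point 1 of Theorem \ref{main} is a consequence of the following statement.

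\begin{theorem}\label{t:HB}
For every smooth $f:\R\to\R^r$ with compact support there is a smooth $r\times(r-1)$ matrix $M$ on $\R$ such that $\Lambda M=f$.
\end{theorem}

Near a point where $f$ is not flat this is easy. To cross the flat points we need bounds that remain uniform as the common zeros of the components appear and disappear. We call a family of real polynomials \emph{bounded} if its degrees and its coefficients are bounded.

\begin{lemma}\label{l:pol}
Let $G=(p,g_2,\dots,g_r)$ range over a bounded family of polynomial vectors with $p$ monic. Then $G=\Lambda M$, where $M$ ranges over a bounded family of polynomial matrices.
\end{lemma}

\begin{proof}
Write $g=(g_2,\dots,g_r)$ and argue by induction on $\deg p$. If $p=1$, take for $M$ the row $-g$ placed above the identity matrix. Otherwise write $p=q\tilde p$, with $q$ monic and irreducible over $\R$. Both factors are bounded, since the roots of $p$ are.

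It suffices to find a bounded polynomial matrix $D$ of size $r-1$ such that
$$\det D=q,\qquad D^{\mathsf T}g\equiv0 \pmod q .$$
Indeed, $\tilde g=D^{\mathsf T}g/q$ is then bounded, and by induction $(\tilde p,\tilde g)=\Lambda\tilde M$. The matrix $M=\operatorname{diag}(1,D)\tilde M$ satisfies $\Lambda M=G$.

If $r=2$, take $D=(q)$. If $r\geq3$, we are free to apply a constant rotation to $g$. When $\deg q=1$, we may thus assume $g_3\equiv\dots\equiv g_r\equiv0$, and $D=\operatorname{diag}(q,1,\dots,1)$ works.

When $\deg q=2$, give $\R[t]/(q)$ the scalar product for which $1,t$ is orthonormal. By the singular value decomposition we may assume $g\equiv(\sigma u,\sigma\mu v,0,\dots,0)$, with $u,v$ orthonormal and $0\leq\mu\leq1$. Write $tu=\alpha u+\beta v$ and $tv=\gamma u+\delta v$. These four numbers are bounded, and $\beta\neq0$ because $q$ has no real root. We take $D=\operatorname{diag}(D_0,1,\dots,1)$, with
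\[D_0=\begin{pmatrix}t-\alpha&-\mu\gamma\\ -\beta/\mu&t-\delta\end{pmatrix}\ \text{ if }|\beta|\leq\mu,\qquad
D_0=\begin{pmatrix}q&-(\mu/\beta)(t-\alpha)\\ 0&1\end{pmatrix}\ \text{ if }|\beta|>\mu. \qedhere\]
\end{proof}

\begin{lemma}\label{l:unif}
Let $\mathcal P$ be a compact set of non-zero polynomial maps $\R\to\R^r$ of bounded degree, and let $m\geq0$. There are $n,\delta,\beta,C>0$ with the following property. If $F$ is smooth and lies within $\delta$ of $\mathcal P$ in $C^n([-1,1])$, then $F=\Lambda M$ on $[-\beta,\beta]$, with $M$ smooth and $\|M\|_{C^m}\leq C$.
\end{lemma}

\begin{proof}
Otherwise there are maps $F_i$, within $1/i$ of $\mathcal P$ in $C^i$, that have no such factorization on $[-1/i,1/i]$ with norm at most $i$. Passing to a subsequence, we may assume that $F_i$ tends to some $P\in\mathcal P$ in $C^\infty$ as fast as we wish.

Let $\chi$ be a bump function supported in $[3/4,5/4]$ with $\chi(1)=1$. Then
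$$F(\tau,\sigma)=P(\tau)+\sum_i\chi(2^i\sigma)\big(F_i(\tau)-P(\tau)\big)$$
is smooth, and $F(\cdot,2^{-i})=F_i$.

We may assume that the first component of $P$ is not identically zero. By Theorem \ref{t:mal}, near $(0,0)$ we have $F=U\cdot(p,g_2,\dots,g_r)$, where $U$ is a smooth invertible triangular matrix. Here $p$ and the $g_j$ are polynomials in $\tau$ with coefficients smooth in $\sigma$, and $p$ is monic. For large $i$, Lemma \ref{l:pol} now factors $F_i$ on a fixed interval with a fixed bound in $C^m$. This is a contradiction.
\end{proof}

\section{Crossing the flat points}\label{s:flat}

We prove Theorem \ref{t:HB}. Let $Z$ be the closed set of points where $f$ is flat. It contains the complement of the support of $f$.

\vskip0.2cm
\noindent\emph{Choice of a scale.} We use numbers $1/2\geq\ell_1>\ell_2>\cdots>0$ with $\ell_{d+1}\leq\ell_d^2$. For each $d$, finitely many smallness conditions will be imposed on $\ell_d$. They involve only $d$, $r$ and upper bounds for the derivatives of $f$. The constants $a_d,\theta_d,\beta_d,C_d$ below depend only on $d$ and $r$. Put
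$$\omega(\ell)=\ell^{3/2}\prod_{i\geq2}\min(1,\ell/\ell_i).$$
This is an increasing homeomorphism of $[0,\infty)$, flat at $0$. We say that $\ell$ has \emph{level} $d$ if $\ell_{d+1}<\ell\leq\ell_d$. In that case
\begin{equation}\label{e:om}
\ell^{d+1/2}\leq\omega(\ell)\leq\ell^{d/2},\qquad \omega(\theta\ell)\leq\theta^{d+1/2}\omega(\ell)\quad\text{for all }\theta>0 .
\end{equation}

Once the $\ell_d$ are chosen, we multiply $f$ by a small positive constant so that $|f|\leq\omega(\ell_1)$. This affects neither the theorem nor the conditions on the $\ell_d$. If the $\ell_d$ are small, Taylor's formula and \eqref{e:om} give $|f(s)|\leq\omega(|s-z|)$ for all $s\in\R$ and $z\in Z$. Define
$$\lambda(t)=\sup_{s\in\R}\big(\omega^{-1}(|f(s)|)-|t-s|\big).$$
This function is $1$-Lipschitz and satisfies $\lambda\leq\ell_1$ and $|f|\leq\omega\circ\lambda$. It vanishes on $Z$. It is positive off $Z$, because $\omega$ is flat.

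For $t\notin Z$, let $d$ be the level of $\lambda(t)$. Put
$$F_t(\tau)=\frac{f(t+\lambda(t)\tau)}{\omega(\lambda(t))},$$
and let $P_t$ be the Taylor polynomial of degree $d$ of $F_t$ at $0$. By \eqref{e:om},
\begin{equation}\label{e:F}
|F_t(\tau)|\leq(1+|\tau|)^{d+1/2},\qquad |F_t^{(j)}|\leq\ell_d^{1/2}\sup|f^{(j)}|\quad\text{for }j>d .
\end{equation}
By taking $\ell_d$ small, we can therefore make $F_t-P_t$ as small as we wish in any given $C^n$ norm on any given bounded interval.

\begin{lemma}\label{l:cpt}
If the $\ell_d$ are small enough, $P_t$ belongs to a compact set $\mathcal P_d$ of non-zero polynomial maps of degree at most $d$, which depends only on $d$ and $r$.
\end{lemma}

\begin{proof}
The upper bound for $P_t$ follows from \eqref{e:F}. For the lower bound, let $s$ realize the supremum defining $\lambda(t)$. The Lipschitz property gives
$$L:=\lambda(s)=\lambda(t)+|t-s|=\omega^{-1}(|f(s)|).$$
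So $|P_s(0)|=1$, and the level $e$ of $L$ is at most $d$.

By equivalence of norms on polynomials of degree at most $e$, there is $a_e>0$ such that $\sup_I|P_s|\geq a_e\theta^e$ for every interval $I\subset[-2,2]$ of length $2\theta$. Fix a decreasing sequence $\theta_e\in(0,1)$ with $(2\theta_e)^{e+1/2}\leq\frac12a_e\theta_e^e$.

Suppose that $\lambda(t)\leq\theta_eL$. Then $\lambda\leq2\theta_eL$ on the interval of centre $t$ and radius $\theta_eL$. By \eqref{e:om}, we have $|F_s|\leq(2\theta_e)^{e+1/2}$ on the corresponding subinterval of $[-2,2]$, which has length $2\theta_e$. This is impossible if $\ell_e$ is small.

Hence $L\leq\lambda(t)/\theta_d$. The point $\tau_0=(s-t)/\lambda(t)$ thus satisfies $|\tau_0|\leq1/\theta_d$, and $|F_t(\tau_0)|=\omega(L)/\omega(\lambda(t))\geq1$. If $\ell_d$ is small, then $|P_t(\tau_0)|\geq1/2$.
\end{proof}

\noindent\emph{Local solutions.} Apply Lemma \ref{l:unif} to $\mathcal P_d$ with $m=d+1$, and take $\ell_d$ small accordingly. We may assume that the resulting radii $\beta_d$ decrease and are at most $1/2$. After rescaling, we obtain for each $t\notin Z$ a smooth matrix $M^t$ on the interval $J_t$ of centre $t$ and radius $\beta_d\lambda(t)$, such that $\Lambda M^t=f$ and
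\begin{equation}\label{e:est}
|(M^t)^{(j)}|\leq C_d\,\omega(\lambda(t))^{1/(r-1)}\lambda(t)^{-j}\qquad(j\leq d+1).
\end{equation}

\vskip0.2cm
\noindent\emph{Patching.} In each component of $\R\setminus Z$, start from any point and move in both directions by steps $t\mapsto t'=t\pm\frac12\beta_d\lambda(t)$. The steps stay in the component because $\lambda\leq\operatorname{dist}(\cdot,Z)$. They exhaust it because their length is bounded below on compact subsets.

Consider one step. The ratio $\lambda(t')/\lambda(t)$ lies in $[3/4,5/4]$, so the two levels differ by at most one. The segment from $t$ to $t'$ contains an interval of length $\frac12\beta_{d+1}\lambda(t)$ that lies in $J_t\cap J_{t'}$. By the compactness of $\mathcal P_d$, and for $\ell_d$ small, this interval contains a smaller one, of length $c\lambda(t)$, on which $|f|\geq c\,\omega(\lambda(t))$. Here $c>0$ depends only on $d$ and $r$.

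On this smaller interval $M^t$ and $M^{t'}$ have rank $r-1$ and the same minors. So $M^{t'}=M^tg$, where $g$ takes values in $SL_{r-1}(\R)$. By Cramer's rule and \eqref{e:est}, the $C^d$ norm of $g$ in the variable $\tau$ is bounded in terms of $d$ and $r$.

The group $SL_{r-1}(\R)$ is connected. Hence there is a smooth map $\tilde g$ to this group, with bounds of the same kind, that equals the identity near the end of the interval closer to $t$ and equals $g$ near the other end. We pass from $M^t$ to $M^{t'}$ through $M^t\tilde g$. Doing this at every step gives a smooth matrix $M$ on $\R\setminus Z$ with $\Lambda M=f$.

\vskip0.2cm
\noindent\emph{Extension to $Z$.} On the segment from $t$ to $t'$, the matrix $M$ satisfies \eqref{e:est} for $j\leq d$, with a new constant $C'_d$ depending only on $d$ and $r$. We finally require $C'_d\ell_d\leq1$. By \eqref{e:om}, on this segment
$$|M^{(j)}|\leq\lambda(t)^{\frac d{2(r-1)}-j-1}\qquad(j\leq d).$$
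On the segment we also have $\lambda(t)\leq2\operatorname{dist}(\cdot,Z)$, and $d\to\infty$ as $\lambda(t)\to0$. So every derivative of $M$ tends to zero faster than any power of the distance to $Z$. The extension of $M$ by zero on $Z$ is therefore smooth and satisfies $\Lambda M=f$. This proves Theorem \ref{t:HB}, and completes the proof of Theorem \ref{main}. \qed

\section{Conclusion}

Every smooth singular foliation of an $n$-manifold is locally induced by a Lie algebroid if and only if $n\leq1$. The obstruction in the plane is not detected by the partition into leaves, since our example has the same leaves as the linear action of $GL_2(\R)$. It comes from the way the generators degenerate along a sequence of regular points. The example uses flat functions in an essential way, and point 2 makes no claim about analytic foliations.

We end with some problems that we leave open.

\begin{enumerate}
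\item Find the least number of generators of a counterexample in the plane. It is at most seven. It is at least three, because a bracket of rank two compatible with its anchor satisfies the Jacobi identity.
\item Decide whether the radial field can be dispensed with, that is, whether there is a counterexample in the plane consisting of all vector fields with coefficients in a finitely generated ideal.
\item Determine the least rank of a Lie algebroid inducing the foliations of point 4, as a function of $k$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} I. Androulidakis, G. Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. reine angew. Math. 626 (2009), 1--37.

\bibitem{AZ} I. Androulidakis, M. Zambon, \emph{Smoothness of holonomy covers for singular foliations and essential isotropy}, Math. Z. 275 (2013), 921--951.

\bibitem{Bo} J.-M. Bony, \emph{Sommes de carr\'es de fonctions d\'erivables}, Bull. Soc. Math. France 133 (2005), 619--639.

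\bibitem{BBCP} J.-M. Bony, F. Broglia, F. Colombini, L. Pernazza, \emph{Nonnegative functions as squares or sums of squares}, J. Funct. Anal. 232 (2006), 137--147.

\bibitem{CLR} D. Cerveau, A. Lins Neto, M. Ravara-Vago, \emph{Feuilletages holomorphes de codimension 1: une \'etude locale dans le cas dicritique}, arXiv preprint, 2014.

\bibitem{CM} M. Crainic, I. Moerdijk, \emph{Deformations of Lie brackets: cohomological aspects}, J. Eur. Math. Soc. 10 (2008), 1037--1059.

\bibitem{De} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001), 467--500.

\bibitem{DZ} J.-P. Dufour, N. T. Zung, \emph{Poisson structures and their normal forms}, Progr. Math. 242, Birkh\"auser, 2005.

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{FP} C. Fefferman, D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. USA 75 (1978), 4673--4674.

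\bibitem{He} R. Hermann, \emph{The differential geometry of foliations, II}, J. Math. Mech. 11 (1962), 303--315.

\bibitem{LLS} C. Laurent-Gengoux, S. Lavau, T. Strobl, \emph{The universal Lie $\infty$-algebroid of a singular foliation}, Doc. Math. 25 (2020), 1571--1652.

\bibitem{LL} C. Laurent-Gengoux, R. Louis, \emph{Lie--Rinehart algebras $\simeq$ acyclic Lie $\infty$-algebroids}, J. Algebra 594 (2022), 1--53.

\bibitem{LLR} C. Laurent-Gengoux, R. Louis, L. Ryvkin, \emph{An invitation to singular foliations}, arXiv:2407.14932.

\bibitem{LR} A. H. Lightstone, A. Robinson, \emph{Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.

\bibitem{Ma} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{NR} A. Nijenhuis, R. W. Richardson, \emph{Deformations of Lie algebra structures}, J. Math. Mech. 17 (1967), 89--105.

\bibitem{Di} \emph{An integrable distribution that is not generated by a Hermann foliation}, arXiv:2612.29740.

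\end{thebibliography}

\end{document}
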